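# Exact decay exponent of persistent circulation in a polariton ring condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polariton ring condensate has been seen to circulate without decay for 13 ns, but how long such a current lasts has remained open. We compute the weak-noise action for a change of winding number in the stochastic Gross–Pitaevskii equation with a dynamical exciton reservoir. For a thin uniform ring, in the limit of long polariton lifetime and large circumference, the action is given by explicit quadratures for any reservoir speed, gain saturation and flow velocity. We prove that no history of bounded energy is cheaper, however many solitons and sound waves it contains, and we construct a history that attains the bound. A slow current is protected without pinning, and a slow reservoir increases the exponent logarithmically.

## Introduction

The winding number of a wave function on a ring can change only through a phase slip, in which the density passes through zero. In equilibrium, a free-energy barrier sets the rate of slips [1]. A polariton condensate is pumped and lossy, and its noise does not obey detailed balance, so in general it has no such barrier.

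Yao *et al.* [2] started a current in a polariton ring with a short laser pulse and saw no decay over the 13.2 ns between pulses. They extrapolated to microseconds. In their simulation the current eventually stopped, and they attributed its survival in the sample to a pinned vortex. Other work gives linear stability conditions [3], an activated form for the slip rate [4], and simulations of slips and vortex lifetimes [5,6]. To our knowledge, none gives the decay exponent in terms of the parameters of the condensate and reservoir. (The Supplemental Material reviews this work.)

A theory of the exponent has four tasks:

- It must keep the reservoir dynamics and the quantum noise, without assuming a temperature.
- It must give the numerical coefficient.
- It must exclude cheaper routes, since away from equilibrium the obvious route need not be the likeliest.
- It must show that the proposed route can be reached from the steady state.

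We carry out these tasks for a thin ring of long-lived polaritons. The third is done for all routes whose excess energy stays below an arbitrary fixed bound.

## Model and results

We use the equations of Ref. [2] on a uniformly pumped one-dimensional ring:

$$i\hbar\partial_t\psi=\Big[(i\beta-1)\frac{\hbar^2\partial_x^2}{2m}+g_c|\psi|^2+g_Rn_R+\frac{i\hbar}{2}(Rn_R-\gamma_c)\Big]\psi+i\hbar\zeta,$$

$$\partial_tn_R=P-(\gamma_R+R|\psi|^2)n_R.$$

The complex white noise $\zeta$ has strength $(\gamma_c+Rn_R)/2$. The Wigner subtraction is omitted because it vanishes in the weak-noise limit at fixed grid spacing.

Take a steady current of density $\rho_0$. Measure length in units of $\xi=\hbar/\sqrt{mg_c\rho_0}$ and time in units of $t_0=2\hbar/g_c\rho_0$, and let $L$ be the circumference. Define

$$\varepsilon=\gamma_ct_0,\quad B=\frac\beta\varepsilon,\quad \alpha=\frac{2g_R}{\hbar R},\quad \Gamma=(\gamma_R+R\rho_0)t_0,\quad s=\frac{R\rho_0}{\gamma_R+R\rho_0}.$$

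Note that $\alpha\Gamma s=4g_R/g_c$. For winding number $N$, the flow velocity in units of the sound speed is $q=2\pi N/L$.

Write $\psi=\sqrt{\rho_0}\,e^{iqx-i\mu t}\Psi$ and $\nu=Rn_R/\gamma_c$. The steady state is $\Psi=1$, $\nu=\nu_0=1+2Bq^2$. With $\delta\rho=|\Psi|^2-1$ and $\delta\nu=\nu-\nu_0$, the equations become

$$\Psi_t=i\Psi_{xx}-2i\,\delta\rho\,\Psi-2q\Psi_x+\varepsilon(b+u),\qquad \nu_t=\Gamma[\nu_0-(1+s\,\delta\rho)\nu],\tag{1}$$

$$b=B(\Psi_{xx}+2iq\Psi_x)+\tfrac12(1-i\alpha)\,\delta\nu\,\Psi.$$

Here $u$ is the noise. Let $\mathcal N=\rho_0\xi$ be the number of polaritons per healing length, and let $\tau=\varepsilon t$ be time in polariton lifetimes. A noise history has weight $e^{-\mathcal N\mathcal A}$, where

$$\mathcal A=\int\mathfrak a\,d\tau,\qquad \mathfrak a=\int\frac{2|u|^2}{1+\nu}\,dx.$$

In weak-noise theory [7], the probability of an event is $\exp(-\mathcal N\inf\mathcal A)$ to exponential accuracy as $\mathcal N\to\infty$. We adopt this standard definition of the exponent and determine the infimum.

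The answer involves the dark solitons of Eq. (1) at $\varepsilon=0$:

$$\Psi_\lambda=\kappa\tanh\kappa x+i\lambda,\qquad \kappa=\sqrt{1-\lambda^2},\qquad |\lambda|<1.$$

Such a soliton has density deficit $h=\kappa^2\operatorname{sech}^2\kappa x$ and velocity $V=2(\lambda+q)$. It is followed by the reservoir trail [8]

$$\nu_\lambda(x)=\nu_0\Gamma\int_0^\infty\exp\Big[-\Gamma t+\Gamma s\int_0^th(x+Vt')\,dt'\Big]dt.\tag{2}$$

Define

$$f(\lambda)=\frac43Bq\kappa^2+\frac{\lambda}{4\kappa}\int h\,(\nu_\lambda-\nu_0)\,dx+\frac{\alpha(\lambda+q)}{4\kappa\Gamma s}\int\frac{(\partial_x\nu_\lambda)^2}{\nu_\lambda}\,dx,\tag{3}$$

$$D(\lambda)=\frac1{8\kappa^2}\int h^2(1+\nu_\lambda)\,dx.$$

The excess energy of a state is $H=\int(|\Psi_x|^2+\delta\rho^2)\,dx$. Call a state *calm* if $H\le e$. For small $e$, a calm state has no zeros and so has a definite winding number.

Let $\mathcal S_+$ be the infimum of $\mathcal A$ over histories of any duration that start in the steady state, obey $H\le E$ throughout, and end in a calm state of higher winding. Define $\mathcal S_-$ in the same way for lower winding.

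**Theorem.** *Fix $B>0$, $\alpha\ge0$, $\Gamma>0$, $0<s<1$ and any $E\ge3$. Let $\varepsilon\to0$ and $L\to\infty$ with $\varepsilon L\le1$ and $2\pi N/L\to q$. Then the lower and upper limits of $\mathcal S_\pm$ both tend, as $e\to0$, to*

$$\boxed{S_\pm=4\int_{-1}^{1}\frac{\max\{\pm f(\lambda),0\}}{D(\lambda)}\,d\lambda.}\tag{4}$$

*The lower bound does not need $\varepsilon L\le1$. For histories lasting a bounded number of polariton lifetimes, it does not need the condition $H\le E$ either.*

The decay exponent is thus $\mathcal N\min(S_+,S_-)$. Three consequences are derived in Sec. S5.

*Slow currents are protected.* At fixed $N$ the limit has $q=0$, and $S_+=S_-=S_0$ is independent of the energy relaxation $B$. For every $s$,

$$S_0\ge\frac{g_R/g_c}{(\Gamma+1.7)^2}.\tag{5}$$

*A slow reservoir adds protection.* As $\Gamma\to0$ at fixed $s$ and $g_R/g_c$,

$$S_0=\frac{4g_R}{g_c}\ln\frac1\Gamma+O(1).\tag{6}$$

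The logarithm comes from nearly black solitons, which are pushed back by the excitons accumulating behind them. It is lost if the reservoir is eliminated adiabatically.

*The equilibrium barrier is a special case.* For a fast reservoir near threshold ($\Gamma\to\infty$ at fixed $\alpha$, then $s\to0$ at fixed $B/s$),

$$S_-\simeq\frac{4s}{3}\Big[(1-\tilde q^2)^{3/2}-\tfrac32\tilde q\big(\arccos\tilde q-\tilde q\sqrt{1-\tilde q^2}\big)\Big],\qquad \tilde q=\frac{4Bq}{s}\in[0,1].\tag{7}$$

At $B=s/4$ detailed balance holds, and Eq. (7) is the Arrhenius exponent of a soliton at rest in the laboratory. Otherwise the protection vanishes at $q=s/4B$ instead of at the sound speed.

For scale, take $m$, $g_c$, $g_R$, $R$ and $\gamma_R$ from Ref. [2]. Assume a 100 μeV condensate blueshift, a 5 μm ring width and a 300 ps lifetime. Then $\varepsilon\approx0.04$, $\Gamma\approx0.7$ and $\mathcal N\approx10^3$, and Eq. (5) gives an exponent of several hundred. A microsecond is only about $e^8$ polariton lifetimes. This comparison is indicative, since the experimental ring is neither uniform nor asymptotically long.

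## Theoretical analysis

We need a coordinate for the progress of a slip that makes sense for an arbitrary state. It comes from the Zakharov–Shabat operator [9],

$$\mathcal Zz=-i(z_x-\Psi\bar z).$$

This operator is real-linear, and self-adjoint for the inner product $\operatorname{Re}\int\bar z_1z_2$. Its eigenfunctions never vanish. Its periodic eigenvalues come in consecutive pairs, labelled by the winding of $z$ [10]. Let $\lambda_-\le\lambda_+$ be the pair with zero winding. They depend continuously on $\Psi$ and equal $\mp1$ at $\Psi=1$.

**Lemma 1.** *Given $\delta>0$, if $e$ is small and $L$ is large, every calm state has $|\lambda_\pm|\ge1-\delta$. Both eigenvalues are negative if $\Psi$ has positive winding, and both are positive if it has negative winding. For zero winding, $\lambda_-<0<\lambda_+$.*

A change of winding therefore carries an eigenvalue across the whole gap $(-1,1)$. The conservative terms of Eq. (1) do not move eigenvalues. With a dot for $d/d\tau$ and $z$ normalized,

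$$\dot\lambda=-\int\operatorname{Im}\big[(b+u)\bar z^2\big]dx.\tag{8}$$

The soliton $\Psi_\lambda$ has the single eigenvalue $\lambda$, with $z^2=-w_\lambda$ and $w_\lambda=h/2\kappa$. For the soliton and its trail, the $b$ term of Eq. (8) equals $f(\lambda)$, and $\frac12\int(1+\nu)|z|^4=D(\lambda)$.

The main work is to show that these values hold almost all the time along *any* history. This rests on a monotonicity formula.

**Lemma 2.** *Let $\Psi$ be any finite-energy solution of Eq. (1) on the line with $\varepsilon=0$. Let $z=\sqrt w\,e^{i\chi}$ be a normalized eigenfunction with $|\lambda|<1$. Put $a=w_x/2w$, $\eta=\chi_x$ and $F=\int_{-\infty}^xw$. Then*

$$\int_{-\infty}^{\infty}dt\int w\Big[\eta^2+3\big(a-\kappa(1-2F)\big)^2\Big]dx<\infty.\tag{9}$$

The spatial integral vanishes only for a soliton. Each eigenvalue thus sheds whatever else overlaps it on the fast time scale, while damping and noise act on the slow one.

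**Proposition.** *Consider histories with $\varepsilon\to0$, $L\to\infty$, and bounded $H$, $\|\delta\nu\|_{L^2}$ and action, on $\tau$-intervals of bounded length. Fix a compact $K\subset(-1,1)$. Outside a set of times $\tau$ whose measure tends to zero, the following holds.*

*Any sequence of normalized eigenfunctions with eigenvalues in $K$ tending to $\lambda$ has a subsequence that concentrates around finitely many mutually receding points. Around the $j$th point, $(\Psi,\nu,|z|^2)$ converges locally uniformly to $(e^{i\phi_j}\Psi_\lambda,\nu_\lambda,p_jw_\lambda)$, where $\sum p_j=1$.*

At these times the $b$ term of Eq. (8) tends to $\sum p_jf=f$, and $\frac12\int(1+\nu)|z|^4$ tends to $\sum p_j^2D\le D$. At all times $|\dot\lambda|\le C(1+\sqrt{\mathfrak a})$. The Cauchy–Schwarz inequality then gives, while $\lambda\in K$,

$$|\dot\lambda-f(\lambda)|\le\sqrt{D(\lambda)\,\mathfrak a}+\omega(\tau),\qquad\int|\omega|\,d\tau\to0.\tag{10}$$

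*Proof of the lower bound.* Take histories of bounded action that lower the winding. By Lemma 1, $\lambda_-$ rises from $-1$ to at least $1-\delta$. Choose finitely many disjoint closed intervals $I\subset(-1,1-\delta)$ on which $f<0$.

For each $I$, consider the passage of $\lambda_-$ from its last visit to the lower end until its first arrival at the upper end. These passages are disjoint in time. During each of them, Eq. (10) gives

$$\dot\lambda+|f|\le\sqrt{D\mathfrak a}+\omega.$$

Integrating over a time $T$ gives $T\min_I|f|\le2+C\sqrt{T\mathcal A}+o(1)$. This fails for a large fixed $T$, so each passage has bounded duration and the Proposition applies to all of it.

Multiplying by $4|f|/D$, we obtain

$$\frac{4|f|}{D}\dot\lambda\le\mathfrak a-\Big(\sqrt{\mathfrak a}-\frac{2|f|}{\sqrt D}\Big)^2+C|\omega|.$$

Hence $\mathcal A\ge4\sum_I\int_I|f|/D\,d\lambda-o(1)$. Exhausting the set where $f<0$ gives $S_-$. The same argument for $\lambda_+$ gives $S_+$. ∎

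The matching upper bound is proved in Sec. S4.

## Conclusions

In a thin ring of long-lived polaritons, the decay exponent of a persistent current is the number of polaritons per healing length times the smaller of the integrals (4). The decay is exponentially slow with no pinning defect. Collisions between excitations, and cooperation among several solitons, offer no cheaper route at bounded energy. The reservoir, often a source of instability, here adds to the protection.

The theorem does not cover disorder, transverse motion, the writing pulse or the prefactor of the rate. It also does not exclude histories whose energy and duration both diverge in the limit. Reading $\exp(\mathcal N\min S_\pm)$ as a mean lifetime assumes that these are irrelevant, which in particular requires a linearly stable current. The lower bound on the action over any fixed number of polariton lifetimes needs no such assumption.

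---

# Supplemental Material

Here $\|\cdot\|$ is the spatial $L^2$ norm, and $G=-\Psi_{xx}+2\delta\rho\,\Psi$. Constants $c,C>0$ are independent of $\varepsilon$ and $L$.

## S1. Basic estimates

**Energy.** We have $0\le\nu\le\nu_0/(1-s)$ and $\|\Psi\|_\infty^2\le C(1+H)$. The reservoir equation gives

$$\tfrac12\partial_t\|\delta\nu\|^2=-\Gamma Z,\qquad Z=\int\big[(1+s\delta\rho)\delta\nu^2+s\nu_0\,\delta\rho\,\delta\nu\big]dx.\tag{S1}$$

Let $H^*$ be the running maximum of $H$. Since $1+s\delta\rho\ge1-s$, a history starting in the steady state has $\|\delta\nu\|^2\le CH^*$ and $\int\|\delta\nu\|^2d\tau\le C\int\|\delta\rho\|^2d\tau$.

In $\dot H=2\operatorname{Re}\int\bar G(b+u)$, the term $B\Psi_{xx}$ contributes at most

$$-2B\|\Psi_{xx}\|^2-4B\|\Psi\Psi_x\|^2+4B\|\Psi_x\|^2.$$

By Young's inequality, the negative terms absorb every other occurrence of $\Psi_{xx}$ and $\Psi\Psi_x$. Because $\delta\nu$ is bounded, $\|\delta\nu\Psi\|^2$ and $\int|\delta\nu\,\delta\rho||\Psi|^2$ are at most $CH^*$. Finally, $\|u\|\|\delta\rho\Psi\|\le C\|u\|(1+H)$. Thus

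$$\dot H\le C(1+\|u\|^2)(1+H^*).$$

By Gronwall's inequality, bounded action and duration imply bounded energy, as the Theorem asserts.

**Flat regions.** Call $\Psi$ *flat* on an interval of length $r$ if it differs there by less than $\delta$ from a constant of modulus one. An interval that is not flat carries energy at least $c(\delta,r)$.

For a unimodular constant, $\mathcal Z^2=1-\partial_x^2$. Apply this to each $\zeta_iz$, where $\sum\zeta_i^2=1$ is a partition of unity on scale $r$, and sum in squares. If $\Psi$ is flat on every such interval meeting the support of $z$, this gives

$$\|\mathcal Zz\|\ge(1-\delta-C/r)\|z\|.\tag{S2}$$

In particular, a finite-energy state on the line has discrete spectrum in $(-1,1)$. Its eigenvalues are simple, because the Wronskian $\operatorname{Im}(\bar z_1z_2)$ is constant.

**Proof of Lemma 1.** By (S2), states of small energy have no eigenvalue in $(-1+\delta,1-\delta)$. Write a calm state as $Ae^{i\theta}$, and let $k$ be the mean of $\theta_x$. Interpolate linearly from $A$ to $1$ and from $\theta$ to $kx$. The energy stays below $Ce$, so $\lambda_\pm$ keep their signs.

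For $\Psi=e^{ikx}$ with $k\ne0$, the function $z=z_0+i\lambda\bar z_0e^{ikx}$ is an eigenfunction for every complex $z_0\neq0$ when $\lambda(\lambda-k)=1$. It has zero winding for the root with $|\lambda|<1$. That root is therefore $\lambda_+=\lambda_-$, and its sign is opposite to that of $k$. For $k=0$, $\lambda_\pm=\pm1$. ∎

**Equation (8).** Since $|z_x|\le C|z|$, normalized eigenfunctions with bounded eigenvalue are uniformly bounded. Ordered eigenvalues are therefore Lipschitz functions of $\Psi$ in $L^2$. Parabolic regularity gives $\Psi_t,\Psi_{xx}\in L^2_{t,x}$ on bounded time intervals.

First-order perturbation theory then gives $\lambda_t=-\int\operatorname{Im}(\Psi_t\bar z^2)$ at almost every time, for a suitable normalized eigenfunction. Translation and the Gross–Pitaevskii flow contribute zero [9].

## S2. The monotonicity formula

We use the standard Cauchy theory on the line [11]. Finite-energy data have a unique global solution with locally bounded energy. The energy is conserved, smoothness is propagated, and the solution depends continuously on $H^1$ changes of the data.

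Moving with the fluid removes $q$. We prove (9) for smooth solutions, with a bound depending only on $H$, $\kappa$ and the distance $d$ from $\lambda$ to the rest of the spectrum. All three are conserved. Mollifying the data and applying Fatou's lemma then gives the general case.

**A local conservation law.** The eigenfunction evolves by the second Lax equation,

$$z_t=-i(2\lambda^2+\delta\rho)z+(i\Psi_x-2\lambda\Psi)\bar z.$$

The eigenvalue equation reads

$$\Psi=e^{2i\chi}\,[a+i(\eta-\lambda)],\tag{S3}$$

so $a$ and $\eta$ are bounded. Substitution gives

$$w_t+[2(\lambda+\eta)w]_x=0,\qquad \chi_t=\kappa^2+a_x-a^2+2\lambda\eta-3\eta^2.$$

Thus $F$ is transported with velocity $2(\lambda+\eta)$. Use $F\in(0,1)$ as the coordinate, with primes for $\partial_F$ and time derivatives taken at fixed $F$. Write $w=W(F)$ and $y=1/W$, so that $a=W'/2$. The equations become

$$y_t=2\eta',\qquad \eta_t=\tfrac12W^2W'''-4W(\eta-\lambda)\eta'.$$

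It follows that

$$[(\eta-\lambda)y^2]_t=\tfrac12W''',\qquad(\eta y)_t=\tfrac12WW'''-2\eta\eta'+4\lambda\eta'.$$

The soliton has $W=W_0=2\kappa F(1-F)$. Put $U=W-W_0$ and

$$j=\eta y-W_0(\eta-\lambda)y^2-2\lambda y+\lambda/W_0.$$

Since $W_0'''=0$,

$$j_t=\tfrac12UU'''-2\eta\eta'=\big(\tfrac12UU''-\tfrac14U'^2-\eta^2\big)'.$$

With $Y=1-W_0/w$, define

$$J=\int_0^1(F-\tfrac12)\,j\,dF=\int(F-\tfrac12)\Big[\eta Y+\frac{\lambda Y^2}{1-Y}\Big]dx.$$

Two integrations by parts give, up to boundary terms,

$$\frac{dJ}{dt}=\int_0^1\big(\eta^2+\tfrac34U'^2\big)dF.\tag{S4}$$

The right side is the spatial integral in (9). It remains to bound $J$ and to show that the boundary terms vanish.

**Localization.** From $|w_x|\le Cw$ we get $w\le CF(1-F)$.

For the reverse bound, let $\zeta$ fall linearly from 1 to 0 on $[x,x+1]$. Then $(\mathcal Z-\lambda)(\zeta z)=-i\zeta_xz$. The squared distance of $\zeta z$ from the span of $z$ is the variance of $\zeta$ under $w\,dx$, which is at least $F(x)[1-F(x+1)]$. The spectral theorem gives

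$$d^2F(x)[1-F(x+1)]\le\int_x^{x+1}w\le Cw(x).$$

Therefore

$$cF(1-F)\le w\le CF(1-F).\tag{S5}$$

Let $X$ be the median of $w$. By (S5), $w(x')/w(x)\le Ce^{-c(x-x')}$ for $x'<x\le X$. The operator $\mathcal Kg=w^{-1}\int_{-\infty}^xwg$ is thus bounded on $L^2(-\infty,X)$. The estimates below are on this half-line; the other is symmetric.

**The bound on $J$.** Put $p=\Psi_xe^{-2i\chi}\in L^2$. Differentiating (S3) gives

$$(w\eta)_x=w\operatorname{Im}p,\qquad a_x=\operatorname{Re}p+2\eta(\eta-\lambda).$$

Hence $\eta=\mathcal K\operatorname{Im}p\in L^2$. Both $a_x$ and $a^2-\kappa^2=\delta\rho+2\lambda\eta-\eta^2$ are then in $L^2$.

Next, $(wa)_x=w(2a^2+a_x)=w(2\kappa^2+g)$ with $g\in L^2$. Writing $\mathcal R=F/w$, which is positive and bounded, we find

$$a=2\kappa^2\mathcal R+\mathcal Kg.$$

Comparison with $a^2-\kappa^2\in L^2$ shows that $(2\kappa\mathcal R-1)(2\kappa\mathcal R+1)\in L^2$. Therefore $2\kappa\mathcal R-1$, $a-\kappa$ and $Y=1-2\kappa\mathcal R+2\kappa\mathcal RF$ all lie in $L^2$, with uniform bounds. Since $1-Y\ge c$ by (S5), we have $|J|\le C$.

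These functions have bounded derivatives for a smooth solution, so they tend to zero at infinity. The boundary terms in (S4) are built from

$$\eta,\qquad U=Yw,\qquad U'=2a-2\kappa(1-2F),\qquad UU''=Y(2a_x+4\kappa w).$$

All are bounded and vanish at both ends. Integrating (S4) over time proves Lemma 2. ∎

If the right side of (S4) tends to zero along a sequence of times, then $W\to W_0$ uniformly. Since $x-X=\int_{1/2}^FdF/W$, it follows that $w(X+\cdot)\to w_\lambda$. By (S3), $\Psi(X+\cdot)$ tends locally to a soliton, up to a constant phase.

## S3. Proof of the Proposition

Index the histories by $n$, and pass to subsequences as needed.

**Compactness.** Translate the histories to points $(t_n,x_n)$, with $t_n$ receding from both ends of the fast-time interval. The energy bound and Eq. (1) give local uniform compactness in space and time. The perturbation $\varepsilon(b+u)$ vanishes in the limit, because $b$ is bounded in $H^{-1}$ and $\int\|\varepsilon u\|^2dt=O(\varepsilon)$.

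Every limit is therefore a finite-energy solution on the line with $\varepsilon=0$, defined for all times. Its $\nu$ is the unique bounded solution of the reservoir equation.

**Splitting.** Choose $\delta$ and $r$ so that the factor in (S2) exceeds $\max_K|\lambda|$. Call a limit a *profile* if its energy is at least $c(\delta,r)$.

For given $t_n$, select a maximal family of mutually receding centres $x_n^j$ that yield profiles. The family is finite, because the energies of the profiles add up to at most $\sup H$.

Fix $t$. At time $t_n+t$, the field is flat everywhere beyond a bounded distance from these centres. Otherwise a further limit would carry energy at least $c(\delta,r)$. By energy conservation it would be a new profile, contradicting maximality.

Apply (S2) to an eigenfunction with eigenvalue in $K$, multiplied by a cutoff that vanishes near the centres. Its mass beyond distance $r_1$ from the centres is $O(r_1^{-2})$. Its local limits are therefore eigenfunctions of the profiles, or zero, with squared norms summing to one.

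**Distance from solitons.** Let $\Sigma_\lambda$ consist of the translates and phase rotations of $(\Psi_\lambda,\nu_\lambda)$. Fix a metric, bounded by one, for local uniform convergence. Define

$$\Delta=\sup_z\int|z(x)|^2\operatorname{dist}\big((\Psi,\nu)(x+\cdot),\Sigma_\lambda\big)dx.$$

The supremum runs over normalized eigenfunctions with eigenvalue $\lambda\in K$, and is zero if there are none. Splitting gives, for each $t$,

$$\limsup_n\Delta_n(t_n+t)\le\max_j\Delta^j(t),\tag{S6}$$

where $\Delta^j$ refers to the $j$th profile.

We claim that $\Delta^j(t)\to0$ as $t\to\infty$. A profile has finitely many eigenvalues in $K$, so consider one of them and any sequence of times tending to infinity. By Lemma 2, within one time unit of these times there are others at which the right side of (S4) tends to zero.

Every limit of the translates centred on the median is then a soliton at one instant. By uniqueness it is a soliton at all times, and its reservoir is $\nu_\lambda$. The weight $w$ is tight by (S5), and its median has bounded speed. This proves the claim.

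**Exceptional times.** Suppose that $\int\Delta_n\,d\tau\ge\delta_0>0$ along a subsequence. Let $T_0$ bound the lengths of the $\tau$-intervals, and put $\delta_1=\delta_0/2T_0$. Choose $t_n\ge\varepsilon^{-1/2}$ to minimize

$$\int_0^t\Delta_n\,dt'-\delta_1t.$$

This function is 1-Lipschitz and is at least $\delta_0/2\varepsilon$ at the final time. Hence $t_n$ recedes from both ends.

Minimality gives $\int_0^T\Delta_n(t_n+t)\,dt\ge\delta_1T$ for each fixed $T$ and large $n$. By (S6) and Fatou's lemma, $\int_0^T\max_j\Delta^j\,dt\ge\delta_1T$ for every $T$. This contradicts the claim, so $\int\Delta_n\,d\tau\to0$.

Declare exceptional the times at which $\Delta_n>(\int\Delta_n\,d\tau)^{1/2}$, together with those within $\sqrt\varepsilon$ of an end of the $\tau$-interval. Their measure tends to zero. At the remaining times, each profile with positive weight lies in the closure of $\Sigma_\lambda$. It is not constant, because it has an eigenfunction, so it is a soliton with its trail. ∎

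To pass to the limit in Eq. (8), write $\int\Psi_{xx}\bar z^2=-2\int\Psi_x\bar z\bar z_x$. Locally, $\Psi_x$ converges weakly while $z$ and $z_x$ converge uniformly. The tails are controlled by the energy and by the small remaining mass of $z$.

## S4. A history that attains the bound

We treat $S_-$; the other direction is the same with signs reversed. The soliton energy is $E_\lambda=8\kappa^3/3$. Choose $\delta$ so that $E_{1-\delta}<e$.

Let $\Phi$ be the soliton with $\lambda=-1+\delta$, placed smoothly on the ring with its small phase step compensated uniformly. It has zero winding and energy $E_{1-\delta}+o(1)$. Cutting off the soliton eigenfunction shows that it has an eigenvalue $-1+\delta+o(1)$.

**Creating $\Phi$ costs at most $Ce$.** Solve $\Psi_t=(i-\varepsilon)G+2q\Psi_x$ starting from $\Phi$. Run backwards, this is Eq. (1) with $u=G-b$. Along the forward flow $\dot H=-2\|G\|^2$, so $\int\|G\|^2d\tau\le e/2$.

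Write $\Psi=Ae^{i\theta}$ and $G/\Psi=g_1+ig_2$. Apart from the translation,

$$\theta_t=g_1-\varepsilon g_2,\qquad(A^2)_t=2(A^2\theta_x)_x-2\varepsilon A^2g_1.$$

Let $\mathcal V=\int\delta\rho\,(\theta-\langle\theta\rangle)\,dx$, where $\langle\theta\rangle$ is the spatial mean. Then $|\mathcal V|\le CLH$, and

$$\mathcal V_t=-2\int A^2\theta_x^2+O\big((1+\varepsilon L)\|G\|\sqrt H\big),$$

$$\int\delta\rho\,g_1=\int\big[2\delta\rho^2+\delta\rho\,\theta_x^2+(1+A^{-2})A_x^2\big].$$

For $\varepsilon L\le1$ these combine to give $H\le C\|G\|^2-C'\mathcal V_t$, and hence $\int H\,d\tau\le Ce$. Since $\|b\|^2\le C(\|G\|^2+H+\|\delta\nu\|^2)$, Eq. (S1) bounds the action of the reversed history by $Ce$.

At suitable late times $H+\|G\|^2$ is arbitrarily small. There $\Psi$ can be joined linearly to a unimodular constant at arbitrarily small cost. The phase of that constant is immaterial.

**Crossing the gap.** For $\delta'>0$, let $\Lambda(\tau)$ solve $\dot\Lambda=|f(\Lambda)|+\delta'$ from $-1+\delta$ to $1-\delta$. Starting from $\Phi$, apply

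$$u=\frac{i\sigma(\tau)(1+\nu)\Psi_x}{4\kappa(\Lambda)},\qquad\sigma=\frac{\dot\Lambda-f(\Lambda)}{D(\Lambda)},$$

and stop if $H$ reaches 3. By Eq. (8) and the Proposition, the ordered eigenvalue that starts near $-1+\delta$ obeys

$$\dot\lambda=f(\lambda)+\sigma D(\lambda)\kappa(\lambda)/\kappa(\Lambda),$$

up to an error vanishing in $L^1$. The coefficients are smooth in $\lambda$ by Eq. (2), so $\lambda\to\Lambda$ uniformly.

We now show that no additional energy accumulates. Put $Q=H-E_\Lambda$. At a nonexceptional time, divide the ring into a window of radius $r$ around one soliton and its exterior. Below, $o(1)$ means that $n\to\infty$ and then $r\to\infty$. By lower semicontinuity, the exterior energy is at most $Q+o(1)$.

The integrand $2\operatorname{Re}\bar G(b+u)$ of $\dot H$ is a concave quadratic in $\Psi_{xx}$, with leading term $-2B|\Psi_{xx}|^2$. It is bounded above by $C(|\Psi_x|^2+\delta\rho^2+\delta\nu^2)$, which controls the exterior.

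Inside the window there are two cases. If $\|\Psi_{xx}\|$ diverges, the integral tends to $-\infty$. Otherwise $\Psi_x$ converges strongly, and concavity bounds the upper limit by the soliton value. Since $G=-4i\lambda\kappa w_\lambda$ for a soliton, that value is $-8\Lambda\kappa\dot\Lambda=dE_\Lambda/d\tau$. Therefore

$$\dot Q\le C\big(Q+\|\delta\nu\|_{\rm ext}^2\big)+o(1).$$

The integral $Z$ of Eq. (S1) vanishes for a soliton with its trail, so $Z\ge c\|\delta\nu\|_{\rm ext}^2-CQ-o(1)$. Hence

$$\dot Q\le C_1Q+C_2Z+o(1).$$

At exceptional times $\dot Q$ is bounded above. Also $\int Z\,d\tau=O(\varepsilon)$ by (S1). Gronwall's inequality now gives $Q\le o(1)$ throughout.

Thus $H\le8/3+o(1)$, the stop is never reached, and the final state is calm. An eigenvalue that began at or below $\lambda_-$ has ended positive. By Lemma 1, the winding has decreased.

Finally, $Q\to0$ implies $\mathfrak a\to\sigma^2D$ at nonexceptional times. The action of the crossing tends to

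$$\int_{-1+\delta}^{1-\delta}\frac{(|f|-f+\delta')^2}{D\,(|f|+\delta')}\,d\lambda.$$

As $\delta'\to0$, this tends to a value at most $S_-$. Adding the cost $Ce$ of the first stage completes the proof of the Theorem. ∎

## S5. Evaluation of the exponent

With $\varphi=\ln\nu_\lambda$, the trail satisfies

$$\Gamma sh=-V\varphi_x+\Gamma(1-\nu_0e^{-\varphi}).\tag{S7}$$

Multiplying by $\partial_x\nu_\lambda$ and integrating gives

$$\Gamma s\int h\,\partial_x\nu_\lambda=-V\int\nu_\lambda\varphi_x^2.$$

For a soliton, the $b$ term of Eq. (8) is

$$\int w_\lambda\big[2Bqh+\tfrac12\delta\nu\,(\lambda-\alpha\kappa\tanh\kappa x)\big]dx.$$

An integration by parts and the preceding identity turn this into Eq. (3). We also use

$$\|h\|^2=\tfrac43\kappa^3,\qquad\|h_x\|^2=\tfrac{16}{15}\kappa^5,\qquad\|h_{xx}\|^2=\tfrac{64}{21}\kappa^7.$$

**Equation (5).** For $q=0$, $f$ is odd and positive for $\lambda>0$, and $D$ is even. Equation (2) gives $1\le\nu_\lambda\le(1-s\kappa^2)^{-1}\le\lambda^{-2}$. Hence $D\le\kappa(1+\lambda^{-2})/6$.

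Differentiate (S7) and pair it with $h_x$:

$$\Gamma s\|h_x\|^2\le\|\varphi_x\|\big(2\lambda\|h_{xx}\|+\Gamma\|h_x\|\big)\le\|\varphi_x\|\,\|h_x\|\,(1.7+\Gamma).$$

The last step uses $2\lambda\kappa\le1$ and $\sqrt{20/7}<1.7$. Keeping only the last term of Eq. (3), we obtain

$$S_0\ge\frac{128}{5}\,\frac{g_R/g_c}{(\Gamma+1.7)^2}\int_0^1\frac{\lambda^3\kappa^3}{1+\lambda^2}\,d\lambda.$$

The weight $\lambda^3\kappa^3$ has total mass $2/35$, and the mean of $\lambda^2$ under it is $4/9$. By Jensen's inequality the integral is at least $18/455$, which exceeds $5/128$.

**Equation (6).** Take $q=0$ and $\lambda>0$. Integrating (S7), and separately its square, gives

$$\int(1-e^{-\varphi})=2s\kappa,\qquad \Gamma^2s^2\|h\|^2=4\lambda^2\|\varphi_x\|^2+\Gamma^2\|1-e^{-\varphi}\|^2.$$

Equation (2) gives $0\le\varphi\le\Gamma s\kappa/\lambda$. For $\lambda\ge\Gamma$ it follows that

$$\frac{4f}{D}=\alpha\Gamma s\,\frac\kappa\lambda+O\Big(1+\frac{\Gamma}{\lambda^2}\Big).$$

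For $\lambda<\Gamma$, pairing the derivative of (S7) with $\varphi_x$ gives $\|\varphi_x\|\le C$. Then $4f/D\le C(1+\lambda/\Gamma^2)$. Integrating over both ranges gives Eq. (6).

**Equation (7).** In this limit $\delta\nu\simeq sh$, so $f\simeq s\kappa^2(\lambda+\tilde q)/3$ and $D\simeq\kappa/3$. Thus $S_-\simeq4s\int_{\tilde q}^1\kappa\,(\lambda-\tilde q)\,d\lambda$, which is Eq. (7).

## S6. Review of earlier work on the decay of circulation

Langer and Ambegaokar, and McCumber and Halperin [1], found the equilibrium barrier and rate. Fil and Shevchenko [12] described thermal slips as diffusion of a dark soliton in momentum. The picture of a soliton crossing its range of velocities is therefore not new. In equilibrium, the Gibbs weight identifies the cheapest route.

Smirnov *et al.* [8] derived the reservoir trail and the deterministic slowing or acceleration of a single polariton soliton. Equation (2) and the reservoir terms of Eq. (3) are their result, extended to a flowing background. They did not consider noise or competing routes.

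Graham and Tél [13] constructed approximate nonequilibrium potentials for the complex Ginzburg–Landau equation. He, Sieberer and Diehl [4] obtained an activated density of slips from the phase equation. Slips in the reservoir model were simulated in Ref. [5], and vortex lifetimes in photon condensates in Ref. [6]. Averaging weak damping and noise over an integrable flow was developed for a fixed ring by Kuksin and Piatnitski [14].

Asymptotic stability of dark solitons is known for small perturbations [15,16], and soliton resolution is known for well-localized data [17]. Reference [18] also reads the soliton parameters from a Zakharov–Shabat bound state. Lemma 2 is in the spirit of bilinear virial identities [19] and of conservation laws built from the Lax operator [20]. We prove it directly because the lower bound must allow large, poorly localized states.

The contribution of this paper is the exponent (4), the proof that it is optimal without detailed balance, and the laws (5) and (6).
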